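\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\setenumerate{label=(\arabic*),font=\normalfont}

\begin{document}

\title[Frobenius nef tangent bundles]{Projective varieties with Frobenius nef tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
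\subjclass[2020]{14G17, 14J45, 14F17, 14M17}

\begin{abstract}
A vector bundle in characteristic $p>0$ is called Frobenius nef if the regularity of its $e$-th Frobenius pull-back is bounded above by $o(p^e)$.
We classify the smooth projective varieties whose tangent bundle has this property. They are exactly the varieties with nef tangent bundle whose maximal rationally chain connected fibration has products of projective spaces as fibers.
The result holds in every dimension and for every $p$, and assumes neither a lifting nor a Frobenius splitting.

For Fano varieties with nef tangent bundle we also give an explicit gap for the growth of the regularity.
The Campana--Peternell conjecture in positive characteristic is not settled here in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positivity of tangent bundles}
By Mori's theorem \cite{Mor79}, ampleness of the tangent bundle characterizes projective space in every characteristic.
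Campana and Peternell \cite{CP91} predicted that, among Fano manifolds, nefness characterizes the rational homogeneous spaces.
Over $\mathbb C$, a proof is given in the recent preprint of Jiang and Li \cite{JL26}.

From now on $k$ is an algebraically closed field of characteristic $p>0$.
Over $k$ the corresponding problem is open; see \cite{Wat17,TW22} for results in low dimension.
The general structure theory is due to Kanemitsu and Watanabe.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7, Proposition 7.6]{KW}}]\label{thm:KW}
Let $X$ be a smooth projective variety over $k$ with nef tangent bundle.
\begin{enumerate}
\item The maximal rationally chain connected (MRCC) fibration of $X$ is a smooth morphism $\varphi\colon X\to M$ onto a smooth projective variety. Its fibers are Fano varieties with nef tangent bundle, and $T_M$ is numerically flat.
\item If $X$ is rationally chain connected, then $X$ is Fano.
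\item If $X$ is Fano and $F$-liftable, that is, if $X$ and its Frobenius morphism lift to $W_2(k)$, then $X$ is a product of projective spaces.
\end{enumerate}
\end{theorem}

A basic difficulty in going further is circular in nature.
To lift a Fano variety one would like to use the Akizuki--Nakano vanishing theorem, whereas the proof of that theorem by Deligne, Illusie and Raynaud \cite{DI87} starts from a lifting.
In this paper we break the circle under a positivity condition on $T_X$, and we determine all varieties satisfying that condition.

\subsection{Classification theorem}
Write $\sE^{(e)}$ for the pull-back of a vector bundle $\sE$ by the $e$-th power of the absolute Frobenius morphism.
Arapura \cite{Ara04} calls $\sE$ \emph{Frobenius semipositive} if the Castelnuovo--Mumford regularities $\reg \sE^{(e)}$ are bounded above.
We use a weaker condition, and call $\sE$ \emph{Frobenius nef}, or \emph{$F$-nef}, if
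\[
\limsup_{e\to\infty}\ p^{-e}\reg \sE^{(e)}\le 0 .
\]
This does not depend on the polarization.
An $F$-nef bundle is nef, and the converse holds for line bundles.

\begin{theorem}[Classification theorem]\label{thm:main}
For a smooth projective variety $X$ over $k$, the following are equivalent:
\begin{enumerate}
\item $T_X$ is $F$-nef;
\item $T_X$ is nef, and every fiber of the MRCC fibration $\varphi\colon X\to M$ is a product of projective spaces.
\end{enumerate}
In particular, a smooth projective rationally chain connected variety has $F$-nef tangent bundle if and only if it is a product of projective spaces.
\end{theorem}

Apart from Theorem~\ref{thm:KW}~(3), the closest earlier work is the preprint \cite{FS26}. It characterizes products of projective spaces and rational homogeneous spaces among \emph{complex} Fano manifolds by semipositivity conditions of Frobenius type.
There the varieties come from characteristic zero.
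In Theorem~\ref{thm:main} the prime is fixed and may be small compared with the dimension, and the liftability of the fibers is part of the conclusion.

\subsection{Gap theorem}
For an ample line bundle $H$, let $\theta_H(\sE)$ be the upper limit above, measured in multiples of $H$ (Definition~\ref{def:theta} and Lemma~\ref{lem:equiv}).
The Fano case of Theorem~\ref{thm:main} has the following quantitative form.

\begin{theorem}[Gap theorem]\label{thm:gap}
Let $X$ be a smooth Fano variety of dimension $n$ over $k$, and put $H=\omega_X^{-1}$. Assume that
\[
\theta_H(T_X)<\frac{1}{p+n-1}.
\]
Then $X$ is $F$-liftable. If moreover $T_X$ is nef, then $X$ is a product of projective spaces.
\end{theorem}

\subsection{Applications}
The proof gives Bott vanishing with coefficients, with no lifting assumption on $X$ or on the coefficient bundle.

\begin{corollary}[Bott vanishing]\label{cor:Bott}
Let $X$ be a smooth projective variety over $k$ with $F$-nef tangent bundle.
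For every $F$-nef vector bundle $\sE$ and every ample line bundle $L$,
\[
H^i(X,\Omega_X^j\otimes \sE\otimes L)=0\qquad (i>0,\ j\ge0).
\]
\end{corollary}

For $F$-liftable varieties and $\sE=\cO_X$, such a vanishing theorem was proved in \cite{BTLM97}.

For varieties in characteristic zero we obtain a criterion involving a single prime of good reduction. Its proof does not use the complex Campana--Peternell theorem.

\begin{corollary}[One prime suffices]\label{cor:oneprime}
Let $R$ be a discrete valuation ring with residue characteristic $p$, and let $\mathcal X\to\Spec R$ be smooth and projective.
Assume that the geometric generic fiber is a Fano variety and that the geometric special fiber has $F$-nef tangent bundle.
Then both geometric fibers are products of projective spaces.
\end{corollary}

\subsection{Questions}
Our results fall short of an answer to \cite[Question 1.8~(1)]{KW}, which asks whether every Fano variety over $k$ with nef tangent bundle is homogeneous.
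Indeed, Theorem~\ref{thm:main} shows that $F$-nefness is strictly stronger than nefness: it already fails for smooth quadrics of dimension at least three.
The first step of our argument that we cannot carry out for nef tangent bundles is the following.

\begin{question}
Does $H^2(X,T_X)$ vanish for every smooth Fano variety $X$ over $k$ with nef tangent bundle?
\end{question}

\subsection{Outline of the paper}
Section~\ref{sect:prelim} develops the formal properties of $\theta_H$ and of $F$-nef bundles, following the regularity method of \cite{Ara04}.
Exterior powers need a separate argument, since in small characteristic they are not direct summands of tensor powers.

In Section~\ref{sect:vanishing} we prove the vanishing theorem that we need.
Breaking up the de Rham complex with the Cartier operator is a standard device; see for instance \cite{Har98}.
We apply it to all sufficiently positive coefficient bundles at once. Every error term then lies in a higher cohomological degree, and a descending induction takes the place of a lifting.

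Section~\ref{sect:Fano} treats Fano varieties. There the vanishing theorem kills both the obstruction to lifting $X$ and the obstruction to lifting its Frobenius morphism.
In Section~\ref{sect:general} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:oneprime}.

\subsection*{Conventions}
\begin{itemize}
\item Except in Corollary~\ref{cor:oneprime}, all schemes are projective over $k$.
\item $F$ is the absolute Frobenius morphism and $\sE^{(e)}=(F^e)^*\sE$.
\item $\bP(\sE)$ parametrizes rank one quotients. The bundle $\sE$ is \emph{nef} if $\cO_{\bP(\sE)}(1)$ is nef, and \emph{numerically flat} if $\sE$ and $\sE^\vee$ are nef.
\item Given a very ample $\cO_X(1)$, a coherent sheaf $\sG$ is \emph{$m$-regular} if $H^i(X,\sG(m-i))=0$ for all $i>0$. The infimum of such $m$ is $\reg\sG$.
\item A point counts as the empty product of projective spaces.
\end{itemize}

\section{Preliminaries}\label{sect:prelim}

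In this section $X$ is a projective scheme of dimension $n$ and $H$ is an ample line bundle on $X$. We fix $d>0$ such that $\cO_X(1)=H^d$ is very ample.

\subsection{Growth of regularity under Frobenius}

\begin{definition}[Frobenius threshold]\label{def:theta}
For a vector bundle $\sE$ on $X$, let $\theta_H(\sE)\in[-\infty,+\infty]$ be the infimum of the real numbers $t$ with the following property. For every coherent sheaf $\sG$ there is $e_0$ such that
\begin{equation}\label{eq:def}
H^i(X,\sE^{(e)}\otimes\sG\otimes H^m)=0
\quad\text{for all } i>0,\ e\ge e_0,\ m\ge tp^e .
\end{equation}
\end{definition}

The property is preserved when $t$ increases, so it holds for every $t>\theta_H(\sE)$.

We repeatedly use the following observation.
Let $\sP_\bullet\to\sV$ be a left resolution of a vector bundle by vector bundles.
It is locally split, so it stays exact after any pull-back and after tensoring with any coherent sheaf $\sG$. Hence
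\begin{equation}\label{eq:chase}
H^{>0}(X,\sP_j\otimes\sG)=0\ \text{ for } 0\le j\le n
\quad\Longrightarrow\quad H^{>0}(X,\sV\otimes\sG)=0 .
\end{equation}

\begin{lemma}[{cf.\ \cite[Section 3]{Ara04}}]\label{lem:res}
Put $r=\max\{1,\reg\cO_X\}$. Every $m$-regular coherent sheaf $\sG$ has a left resolution whose $j$-th term is a finite direct sum of copies of $\cO_X(-m-jr)$.
\end{lemma}

\begin{proof}
The sheaf $\sG(m)$ is globally generated. Let $\sK$ be the kernel of the surjection $H^0(\sG(m))\otimes\cO_X(-m)\to\sG$.
It suffices to show that $\sK$ is $(m+r)$-regular, since we can then iterate.

We have $H^i(\cO_X(r-i))=0$ for $i>0$.
For $i\ge2$ we also have $H^{i-1}(\sG(m+r-i))=0$, because $r\ge1$. Thus $H^i(\sK(m+r-i))=0$ for $i\ge2$.
For $i=1$ we use that
\[
H^0(\sG(m))\otimes H^0(\cO_X(r-1))\to H^0(\sG(m+r-1))
\]
is surjective, by Mumford's theorem on regular sheaves.
\end{proof}

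\begin{lemma}[Three descriptions of the threshold]\label{lem:equiv}
For a vector bundle $\sE$ and a real number $t$, the following are equivalent:
\begin{enumerate}
\item $\theta_H(\sE)\le t$;
\item $\limsup_{e\to\infty} d\,p^{-e}\reg\sE^{(e)}\le t$;
\item for every $t'>t$ and every $N$, and for all sufficiently large $e$, the bundle $\sE^{(e)}$ has a left resolution $\sP_\bullet$ by finite direct sums of powers of $H$, such that every summand $H^{-a}$ of $\sP_0,\dots,\sP_N$ satisfies $a\le t'p^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and let $t'>t$. Taking $\sG=\cO_X$ in \eqref{eq:def}, we get $\reg\sE^{(e)}\le\lceil t'p^e/d\rceil+n$ for $e\gg0$. This gives (2).
Lemma~\ref{lem:res} shows that (2) implies (3).

Assume (3). Let $t<t'<t''$ and let $\sG$ be coherent.
If $m\ge t''p^e$ and $a\le t'p^e$, then $m-a\ge(t''-t')p^e$.
For $e\gg0$, Serre vanishing therefore gives $H^{>0}(\sG\otimes H^{m-a})=0$ for all such $m$ and $a$.
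By \eqref{eq:chase}, condition \eqref{eq:def} holds for $t''$. This proves (1).
\end{proof}

\begin{proposition}[Operations on vector bundles]\label{prop:operations}
Write $\theta=\theta_H$, and let $t,u$ be real numbers.
\begin{enumerate}
\item $\theta(F^*\sE)=p\,\theta(\sE)$, and $\theta(\sE\otimes H^a)=\theta(\sE)-a$ for $a\in\mathbb Z$.
\item If $\theta(\sE)\le t$ and $\theta(\sE')\le u$, then $\theta(\sE\otimes\sE')\le t+u$.
\item If $\theta(\sE)\le t$, then $\theta(\bigwedge^s\sE)\le st$ for all $s\ge0$.
\item For an exact sequence $0\to\sE'\to\sE\to\sE''\to0$ of vector bundles,
\[
\theta(\sE)\le\max\{\theta(\sE'),\theta(\sE'')\},\qquad
\theta(\sE'')\le\max\{\theta(\sE'),\theta(\sE)\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from the definition, and (4) from the long exact cohomology sequence.
For (2), take the tensor product of two resolutions as in Lemma~\ref{lem:equiv}~(3).

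In (3) the case $s=0$ is Serre vanishing, so let $s\ge1$. We use the construction of Dold and Puppe \cite{DP61}.
Fix $t'>t$ and $N$, and let $\sP_\bullet\to\sE^{(e)}$ be as in Lemma~\ref{lem:equiv}~(3).
Let $K_\bullet$ be the simplicial sheaf corresponding to $\sP_\bullet$ under the Dold--Kan equivalence.
Its term $K_j$ is a finite direct sum of copies of $\sP_0,\dots,\sP_j$.

On an affine open set, $\sP_\bullet\to\sE^{(e)}$ is a chain homotopy equivalence.
Hence on that open set the map from $K_\bullet$ to the constant simplicial sheaf $\sE^{(e)}$ is a simplicial homotopy equivalence.
This property is preserved by any functor applied termwise.
Therefore $\bigwedge^sK_\bullet$, with the alternating sum of the face maps as differential, is a resolution of $\bigwedge^s(\sE^{(e)})=(\bigwedge^s\sE)^{(e)}$.

For $j\le N$, the bundle $\bigwedge^sK_j$ is a direct sum of line bundles $H^{-b}$ with $b\le st'p^e$.
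Now apply Lemma~\ref{lem:equiv}.
\end{proof}

\subsection{Frobenius nef vector bundles}

By Lemma~\ref{lem:equiv}, a vector bundle $\sE$ is $F$-nef if and only if $\theta_H(\sE)\le0$.
We recall Fujita's vanishing theorem \cite{Fuj83}: for a coherent sheaf $\sG$ and an ample line bundle $L$ on a projective scheme, there is $m_0$ such that $H^{>0}(\sG\otimes L^m\otimes A)=0$ for all $m\ge m_0$ and all nef line bundles $A$.

\begin{proposition}[Pull-back and descent]\label{prop:pullback}
Let $f\colon Y\to X$ be a morphism of projective schemes, $L$ an ample line bundle on $Y$, and $\sE$ a vector bundle on $X$.
\begin{enumerate}
\item If $\theta_H(\sE)\le0$, then $\theta_L(f^*\sE)\le0$. In particular, $F$-nefness is independent of the polarization and is stable under pull-back.
\item If $f$ is finite and surjective and $f^*\sE$ is $F$-nef, then $\sE$ is $F$-nef.
\end{enumerate}
\end{proposition}

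\begin{proof}
(1) Choose an integer $c>0$ such that $L^c\otimes f^*H^{-1}$ is nef. Fix $\varepsilon>0$ and a coherent sheaf $\sG$ on $Y$.
Let $a\le\varepsilon p^e$, and put $a_+=\max\{a,0\}$.
Then $L^m\otimes f^*H^{-a}$ is the tensor product of $L^{m-ca_+}$ and a nef line bundle.
If $m\ge(c+1)\varepsilon p^e$, then $m-ca_+\ge\varepsilon p^e$.
For $e\gg0$, Fujita vanishing thus gives
\[
H^{>0}(Y,\sG\otimes L^m\otimes f^*H^{-a})=0
\]
for all such $a$ and $m$.
Pull back the resolution of Lemma~\ref{lem:equiv}~(3), with $t'=\varepsilon$ and $N=\dim Y$, and apply \eqref{eq:chase} on $Y$.
We obtain $\theta_L(f^*\sE)\le(c+1)\varepsilon$, and $\varepsilon$ was arbitrary.

(2) We follow the usual proof that ampleness descends.
Fix $t>0$, and let $\mathcal C$ be the class of coherent sheaves $\sG$ on $X$ for which \eqref{eq:def} holds with some $e_0$.
This class is closed under extensions, direct summands, and cokernels of injections between its members.
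Since $f^*H$ is ample, the projection formula shows that $\mathcal C$ contains $f_*\sG'$ for every coherent $\sG'$ on $Y$.

We show that every coherent $\sG$ belongs to $\mathcal C$, by noetherian induction on the support.
After filtering $\sG$, we may assume that it is a sheaf on an integral closed subscheme $Z$, and that all sheaves supported on proper closed subsets of $Z$ belong to $\mathcal C$.
Choose an integral closed subscheme $Z'\subset Y$ mapping onto $Z$.
There are a coherent sheaf $\sG'$ on $Z'$, an integer $l>0$, and a map $f_*\sG'\to\sG^{\oplus l}$ that is an isomorphism at the generic point of $Z$ \cite[Chapter III, Exercise 4.2]{Har77}.
Its kernel and cokernel belong to $\mathcal C$. Hence so do its image, $\sG^{\oplus l}$, and $\sG$.
\end{proof}

\begin{proposition}[$F$-nef vector bundles]\label{prop:Fnef}
\hfill
\begin{enumerate}
\item An $F$-nef vector bundle is nef.
\item A nef line bundle is $F$-nef.
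\item A numerically flat vector bundle on a normal projective variety is $F$-nef.
\item If $0\to\sE'\to\sE\to\cO_X^{\oplus m}\to0$ is exact and $\sE$ is $F$-nef, then $\sE'$ is $F$-nef.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $g\colon C\to X$ be a morphism from a smooth projective curve, and let $Q$ be a quotient line bundle of $g^*\sE$.
Given $\varepsilon>0$, for $e\gg0$ the bundle $\sE^{(e)}$ is a quotient of a sum of line bundles $H^{-a}$ with $a\le\varepsilon p^e$.
Thus $p^e\deg Q\ge-\varepsilon p^e\deg g^*H$. Letting $\varepsilon\to0$ gives $\deg Q\ge0$.

(2) This is Fujita vanishing.

(3) On a normal projective variety, the numerically flat bundles of a given rank form a bounded family \cite[Section 1]{Lan12}.
All the $\sE^{(e)}$ belong to this family, so their regularities are bounded above.

(4) By induction we may assume $m=1$.
The Koszul complex of the surjection $\sE\to\cO_X$ is a finite exact sequence
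\[
\cdots\to\textstyle\bigwedge^3\sE\to\bigwedge^2\sE\to\sE'\to0
\]
with locally free syzygies.
The exterior powers are $F$-nef by Proposition~\ref{prop:operations}~(3).
Starting from the left, Proposition~\ref{prop:operations}~(4) shows that every syzygy is $F$-nef, and finally that $\sE'$ is.
\end{proof}

\section{Vanishing without a lifting}\label{sect:vanishing}

In this section $X$ is a smooth projective variety of dimension $n$, and $\theta=\theta_H$ for an ample line bundle $H$.

Let $Z^j$ and $B^j$ be the sheaves of closed and of exact forms in $F_*\Omega_X^j$.
The differential and the Cartier operator give exact sequences of vector bundles
\begin{gather}
0\to Z^j\to F_*\Omega_X^j\to B^{j+1}\to0,\label{eq:ZB}\\
0\to B^j\to Z^j\to\Omega_X^j\to0.\label{eq:Cartier}
\end{gather}
Note that $Z^n=F_*\omega_X$. For a vector bundle $\sE$, the projection formula identifies $H^i(F_*\Omega^j_X\otimes\sE)$ with $H^i(\Omega_X^j\otimes F^*\sE)$.

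\begin{proposition}[Vanishing]\label{prop:vanishing}
Let $\tau\ge0$ be a real number with $\theta(T_X)\le\tau$.
Let $1\le i\le n$, and let $\sE$ be a vector bundle such that
\begin{equation}\label{eq:hyp}
\theta(\sE)+(n-i)\tau<0 .
\end{equation}
Then $H^i(X,\omega_X\otimes\sE)=0$.
\end{proposition}

\begin{proof}
We argue by descending induction on $i$, for all $\sE$ simultaneously.
So assume the assertion in every degree $j$ with $i<j\le n$, and let $\sE$ satisfy \eqref{eq:hyp}.
Then $\theta(\sE)<0$, and hence
\begin{equation}\label{eq:Frob}
\theta(\sE^{(e)})=p^e\theta(\sE)\le\theta(\sE)\qquad(e\ge0).
\end{equation}

\emph{Step 1. For $1\le s\le n$, $j\ge i+s$ and $e\ge0$ we have}
\begin{equation}\label{eq:step1}
H^j(X,\Omega_X^{n-s}\otimes\sE^{(e)})=0 .
\end{equation}
This is clear if $j>n$.
If $j\le n$, write $\Omega_X^{n-s}\simeq\omega_X\otimes\bigwedge^sT_X$.
By Proposition~\ref{prop:operations} and \eqref{eq:Frob},
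\[
\theta\bigl(\textstyle\bigwedge^sT_X\otimes\sE^{(e)}\bigr)+(n-j)\tau
\le\theta(\sE)+(n-j+s)\tau
\le\theta(\sE)+(n-i)\tau<0 .
\]
Since $j>i$, the induction hypothesis gives \eqref{eq:step1}.

\emph{Step 2. For $1\le s\le n+1$ we have}
\begin{equation}\label{eq:step2}
H^{i+s}(X,B^{n-s+1}\otimes\sE)=0 .
\end{equation}
We use descending induction on $s$. For $s=n+1$ the sheaf $B^0$ is zero.
Let $s\le n$. By \eqref{eq:Cartier}, the sequence
\[
H^{i+s+1}(B^{n-s}\otimes\sE)\to H^{i+s+1}(Z^{n-s}\otimes\sE)\to H^{i+s+1}(\Omega_X^{n-s}\otimes\sE)
\]
is exact. Its first term vanishes by \eqref{eq:step2} for $s+1$, and its last term vanishes by \eqref{eq:step1}. So the middle term is zero.
By \eqref{eq:ZB}, the sequence
\[
H^{i+s}(\Omega_X^{n-s}\otimes F^*\sE)\to H^{i+s}(B^{n-s+1}\otimes\sE)\to H^{i+s+1}(Z^{n-s}\otimes\sE)
\]
is exact, and its first term vanishes by \eqref{eq:step1}. This proves \eqref{eq:step2}.

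\emph{Step 3. Conclusion.}
For $s=1$, Step 2 gives $H^{i+1}(B^n\otimes\sE)=0$.
By \eqref{eq:Cartier} with $j=n$, the trace map
\[
H^i(X,\omega_X\otimes F^*\sE)\to H^i(X,\omega_X\otimes\sE)
\]
is surjective.
By \eqref{eq:Frob}, every $\sE^{(e)}$ also satisfies \eqref{eq:hyp}, so the same argument applies to it.
Thus $H^i(\omega_X\otimes\sE)$ is a quotient of $H^i(\omega_X\otimes\sE^{(e)})$ for every $e$.
Choose $t$ with $\theta(\sE)<t<0$, and apply \eqref{eq:def} with $\sG=\omega_X$ and $m=0$. It shows that the latter group is zero for $e\gg0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Bott}]
We may assume $i,j\le n$. Take $H=L$. By Proposition~\ref{prop:pullback}~(1) we can take $\tau=0$.
We have
\[
\Omega_X^j\otimes\sE\otimes L\simeq\omega_X\otimes\bigl(\textstyle\bigwedge^{n-j}T_X\otimes\sE\otimes L\bigr).
\]
The bundle in parentheses has $\theta_L\le-1$ by Proposition~\ref{prop:operations}, so Proposition~\ref{prop:vanishing} applies.
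\end{proof}

\section{Fano varieties}\label{sect:Fano}

We use two standard facts about a smooth variety $X$ over $k$; see \cite[Appendix, Proposition 1]{MS87}.
The obstruction to lifting $X$ to $W_2(k)$ lies in $H^2(X,T_X)$.
Once a lifting has been chosen, the obstruction to lifting the Frobenius morphism to it lies in $H^1(X,F^*T_X)$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\tau=\max\{\theta_H(T_X),0\}$, so that $(p+n-1)\tau<1$.

We first show that $H^2(X,T_X)=0$. We may assume $n\ge2$.
Since $H=\omega_X^{-1}$, we have $T_X\simeq\omega_X\otimes(T_X\otimes H)$, and
\[
\theta_H(T_X\otimes H)+(n-2)\tau\le(n-1)\tau-1<0 .
\]
Proposition~\ref{prop:vanishing} with $i=2$ gives the claim. Hence $X$ lifts to $W_2(k)$.

Similarly, $F^*T_X\simeq\omega_X\otimes(F^*T_X\otimes H)$, and Proposition~\ref{prop:operations}~(1) gives
\[
\theta_H(F^*T_X\otimes H)+(n-1)\tau\le(p+n-1)\tau-1<0 .
\]
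Proposition~\ref{prop:vanishing} with $i=1$ gives $H^1(X,F^*T_X)=0$.
Therefore $X$ is $F$-liftable.

If $T_X$ is nef, Theorem~\ref{thm:KW}~(3) now shows that $X$ is a product of projective spaces.
\end{proof}

\section{Classification of varieties with Frobenius nef tangent bundle}\label{sect:general}

\subsection{The fibers of the MRCC fibration}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
By Proposition~\ref{prop:Fnef}~(1), the bundle $T_X$ is nef.
Let $\varphi\colon X\to M$ be the fibration of Theorem~\ref{thm:KW}, and let $Y$ be a fiber. We may assume $\dim Y>0$.
Then $Y$ is a smooth Fano variety with nef tangent bundle, and there is an exact sequence
\[
0\to T_Y\to T_X|_Y\to\cO_Y^{\oplus\dim M}\to0 .
\]
The middle term is $F$-nef by Proposition~\ref{prop:pullback}~(1).
Hence $T_Y$ is $F$-nef by Proposition~\ref{prop:Fnef}~(4).
In particular $\theta_{\omega_Y^{-1}}(T_Y)\le0$, and Theorem~\ref{thm:gap} shows that $Y$ is a product of projective spaces.
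\end{proof}

\subsection{The converse}

\begin{lemma}[Splitting after a finite cover]\label{lem:cover}
Let $X\to M$ be a smooth projective morphism onto a smooth projective variety, all of whose fibers are products of projective spaces.
Then there are a normal projective variety $M'$, a finite surjective morphism $M'\to M$, and vector bundles $\sV_1,\dots,\sV_l$ on $M'$ with trivial determinants, such that
\[
X\times_MM'\simeq\bP(\sV_1)\times_{M'}\dots\times_{M'}\bP(\sV_l).
\]
\end{lemma}

\begin{proof}
A product $P$ of projective spaces satisfies $H^1(P,T_P)=0$.
Hence the family is \'etale locally trivial. As $M$ is connected, all fibers are isomorphic to one variety $P=\prod_{a=1}^l\bP^{r_a-1}$, with $r_a\ge2$.

The group scheme $\Aut(P)$ is smooth, has finitely many components, and has identity component $\prod_a\mathrm{PGL}_{r_a}$.
After a finite \'etale base change, the family is therefore associated with a torsor under $\prod_a\mathrm{PGL}_{r_a}$.
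The obstruction to lifting this torsor to $\prod_a\mathrm{SL}_{r_a}$ is a class in the second fppf cohomology group of the base with coefficients in $\prod_a\mu_{r_a}$.

By \cite[Theorem 1.1]{Bha12}, on an excellent noetherian scheme every fppf cohomology class of positive degree with coefficients in a finite flat commutative group scheme is killed by some finite surjective morphism.
Pass to such a cover, and then to the normalization of an irreducible component dominating $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(1)$]
Consider the exact sequence
\[
0\to T_{X/M}\to T_X\to\varphi^*T_M\to0 .
\]
The bundle $\varphi^*T_M$ is numerically flat, hence $F$-nef by Proposition~\ref{prop:Fnef}~(3).
By Proposition~\ref{prop:operations}~(4), it remains to show that $T_{X/M}$ is $F$-nef.
This bundle is nef, because $T_X$ is nef and $c_1(\varphi^*T_M)\equiv0$ \cite[Proposition 2.1]{KW}.

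Take $M'$ and $\sV_a$ as in Lemma~\ref{lem:cover}. Put $X'=X\times_MM'$ and $P_a=\bP(\sV_a)$, and let $\pi_a\colon P_a\to M'$ be the projection.
The pull-back of $T_{X/M}$ to $X'$ is the direct sum of the pull-backs of the bundles $T_{P_a/M'}$.
Since $X'\to P_a$ is surjective, each $T_{P_a/M'}$ is nef.

Tensor products, and hence exterior powers, of nef bundles are nef \cite{Bar71}.
Let $r_a$ be the rank of $\sV_a$.
As $\det\sV_a$ is trivial, we have $\det T_{P_a/M'}\simeq\cO_{P_a}(r_a)$, so $\sV_a$ is nef.
Then $\sV_a^\vee\simeq\bigwedge^{r_a-1}\sV_a$ is nef as well. Thus $\sV_a$ is numerically flat.

In the Euler sequence
\[
0\to\cO_{P_a}\to\pi_a^*\sV_a^\vee\otimes\cO_{P_a}(1)\to T_{P_a/M'}\to0,
\]
the first two terms are $F$-nef by Proposition~\ref{prop:Fnef}~(2), (3) and Proposition~\ref{prop:operations}~(2).
So the third term is $F$-nef by Proposition~\ref{prop:operations}~(4).
It follows that the pull-back of $T_{X/M}$ to $X'$ is $F$-nef.
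Since $X'\to X$ is finite and surjective, Proposition~\ref{prop:pullback}~(2) shows that $T_{X/M}$ is $F$-nef.

The last assertion of the theorem is the case where $M$ is a point.
\end{proof}

\subsection{Reduction at one prime}

\begin{proof}[Proof of Corollary~\ref{cor:oneprime}]
After an extension of $R$, we may assume that $R$ is complete with algebraically closed residue field.
The geometric generic fiber is Fano, hence rationally chain connected, and this property passes to the special fiber $X_0$ \cite[Chapter IV, Section 3 and Chapter V, Theorem 2.13]{Kol96}.
By Theorem~\ref{thm:main}, $X_0\simeq\prod_a\bP^{n_a}$.

Since $H^1(X_0,T_{X_0})=0$, this isomorphism extends to a compatible system of isomorphisms between $\mathcal X$ and $\prod_a\bP^{n_a}_R$ over the Artinian quotients of $R$.
By Grothendieck's existence theorem, $\mathcal X\simeq\prod_a\bP^{n_a}_R$.
\end{proof}

\end{document}
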